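\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[a4paper,top=3cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pn}{\mathrm{Pr}_0}
\newcommand{\Pa}{\mathrm{Pr}_1}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Optimal Power from Finitely Many Samples in Post-selection Inference for Changepoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Post-selection inference attaches a $p$-value to a detected changepoint by conditioning on its detection. The ideal such $p$-value is intractable, and \citet{cf} replace it by a weighted Monte Carlo $p$-value that is exactly valid for any sample size $N$. Their evidence about its power is empirical. We prove that the power increases with $N$, for every detection algorithm, when the likelihood ratio is monotone in the test statistic, and that this condition is necessary. We bound the shortfall from the ideal power in terms of the spread of the weights. The bound is attained for every $N$ and every level $\alpha$, and no exact test that queries the algorithm $N$ times has a smaller worst-case shortfall. With no restriction on the algorithm or the size of the change, the minimax loss in the probability of a significant detection is asymptotically $\log(1/\alpha)/(2\sqrt{\pi\log N})$, and the Monte Carlo $p$-value attains it. Finally, we give a sequential test that is still exact. For a given spread of the weights and an average cost of $n$ queries, it reduces the worst-case shortfall from order $n^{-1/2}$ to the optimal order $n^{-1}$.
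\end{abstract}

\section{Introduction}\label{sec:intro}

Binary segmentation, its variants \citep{fryzlewicz} and $L_0$ penalised likelihood \citep{killick} are routinely used to locate changes in ordered data; see \citet{truong} for a review. These algorithms return a list of locations, and one would like to know which of them the data support. A standard test at a detected location is not valid, because the location was chosen for looking like a change. Post-selection inference \citep{fithian} repairs this by computing the $p$-value conditional on the detection.

For a change in mean with Gaussian noise, such $p$-values were developed by \citet{hyun} and \citet{jewell}. Their truncated Gaussian tests hold fixed every direction of the data except that of the test statistic. \citet{cf} free the other directions inside the tested window, apart from its mean, and prove two results. Their Theorem 1 says that the resulting ideal $p$-value is most powerful when the likelihood ratio increases with the absolute difference in means, as it does if the size of the change has a symmetric distribution. This $p$-value is intractable, so they approximate it by a weighted average of $N$ one-dimensional $p$-values, one from the observed data and the rest from simulated data. Their Theorem 2 says that the average is exactly uniform under the null for every $N$. Thus the optimal test cannot be computed, and the test that can be computed has no guarantee of power. In their simulations its power rises quickly with $N$ and then levels off.

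More is known about ordinary Monte Carlo tests, which rank the observed statistic among independent draws from its null distribution. \citet{hope} and \citet{jockel} prove that power increases along the sample sizes at which the level is attained exactly, under monotone likelihood ratio or concavity conditions, and \citet{jockel} bounds the loss of power. Along all sample sizes the power is not monotone \citep{cha}. These results do not cover weighted averages, or draws that ignore the selection event. For selective inference, \citet{heliu} analyse the variance of pseudo-marginal samplers, and a recent preprint \citep{replay} bounds the power of tests that receive only binary answers from the selection procedure. We know of no result on the power of the $p$-value of \citet{cf} for finite $N$.

We determine this power and show what any competing method can achieve. Theorem \ref{thm:mono} characterises the alternatives against which the power increases with $N$. The symmetry assumption cannot be dropped for the original statistic, but a signed version does not need it. Theorems \ref{thm:bound} and \ref{thm:mean} give attained bounds on the distance from the ideal $p$-value, and show that the returns from further samples diminish. Theorem \ref{thm:opt} extends the optimality of the ideal $p$-value to every finite $N$, among exact tests of the same cost. Theorem \ref{thm:free} finds the minimax loss, with its constant, when nothing is assumed about the detection algorithm. Optimality at a fixed cost leaves room for methods whose cost is random. In Section \ref{sec:seq} we give one that keeps exact validity, and whose worst-case shortfall has the order of the square of that for a fixed sample size. Proofs are collected in the Appendix.

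\section{Background}\label{sec:back}

\subsection{Post-selection $p$-values for a change in mean}

Let $X_t=\mu_t+\epsilon_t$ for $t=1,\ldots,T$, with independent $N(0,\sigma^2)$ errors and $\sigma$ known. Fix a location $\tau$ and an integer $h\ge2$. If a detection algorithm reports $\tau$, we test the hypothesis $H_0$ that $\mu_t$ is constant on the window $\{\tau-h+1,\ldots,\tau+h\}$.

Following \citet{cf}, split the data into three independent parts. The first, $\mathcal A$, consists of the data outside the window and the sample mean inside it. The second, $\phi$, is the mean of the first half of the window minus that of the second, scaled to have unit variance. The third, $\bpsi\in\mathbb R^{2h-2}$, gives the residuals about these two means in an orthonormal basis. Under $H_0$, $\phi$ has the $N(0,1)$ density $f$ and $\bpsi$ has the $N(\boldsymbol 0,\sigma^2\boldsymbol I)$ density $g$. We condition on $\mathcal A$ throughout.

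The selection event is then a measurable set $\cS$ of values of $(\phi,\bpsi)$. We assume that its sections $\cS_{\bpsi}=\{\phi:(\phi,\bpsi)\in\cS\}$ are finite unions of intervals, as they are for the algorithms treated by \citet{jewell}. Let $\cT(\phi,\bpsi)$ be a test statistic that has a continuous distribution for each fixed $\bpsi$. \citet{cf} take $\cT=|\phi|$. Define
\[
w_{\bpsi}=\int_{\cS_{\bpsi}}f(\phi)\,d\phi,\qquad
G_{\bpsi}(t)=\int_{\cS_{\bpsi}}\mathbb I\{\cT(\phi,\bpsi)\ge t\}f(\phi)\,d\phi,
\]
and let $w$ and $G(t)$ be their means when $\bpsi\sim g$. So $w$ is the null probability of selection, which we assume is positive. The ideal and the Monte Carlo $p$-values are
\[
p_\infty=\frac{G(\cT_{obs})}{w},\qquad
\hat p_N=\frac{\sum_{j=1}^NG_{\bpsi^{(j)}}(\cT_{obs})}{\sum_{j=1}^Nw_{\bpsi^{(j)}}},
\]
where $\bpsi^{(1)}$ is the observed value and $\bpsi^{(2)},\ldots,\bpsi^{(N)}$ are independent draws from $g$. The $p$-value of \citet{jewell} is $\hat p_1$.

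\subsection{Alternatives and power}

An alternative is a density $\kappa(\phi,\bpsi)f(\phi)g(\bpsi)$ under which $\cS$ has positive probability. We write $\Pn$ and $\Pa$ for probabilities under the null and the alternative. For a level $\alpha\in(0,1)$, the powers are
\[
\beta_N=\Pa(\hat p_N\le\alpha\mid\cS),\qquad\beta_\infty=\Pa(p_\infty\le\alpha\mid\cS).
\]
Call the alternative \emph{monotone} if $\kappa=k(\cT)$ almost everywhere, for a non-decreasing function $k$ on an interval containing the range of $\cT$. By the Neyman--Pearson lemma, $\beta_\infty$ is then the largest power of any level $\alpha$ test.

If the only change in the window is a drop of size $\delta$ at $\tau$, then $\phi\sim N(\theta,1)$ with $\theta=\delta\sqrt{h/2}/\sigma$, and the law of $\bpsi$ is unchanged. This gives two families of monotone alternatives, indexed by $\theta\ge0$, which we call \emph{Gaussian}:
\begin{equation}\label{eq:gauss}
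\cT=\phi,\quad k(t)=e^{\theta t-\theta^2/2};\qquad\text{or}\qquad
\cT=|\phi|,\quad k(t)=e^{-\theta^2/2}\cosh(\theta t).
\end{equation}
In the second family the sign of the change is chosen by a fair coin. If the position of the change within the window is uncertain, we can take $\cT$ to be the likelihood ratio of a finite mixture over positions and sizes, and this mixture is again a monotone alternative.

\subsection{The cost of a test}\label{sec:cost}

The expensive step in computing $\hat p_N$ is finding a section, and we refer to this as a \emph{call}. To compare $\hat p_N$ with other methods, we consider any test that sees $(\phi,\bpsi)$, may randomise, and learns about $\cS$ only through calls. Its first call is at the observed $\bpsi$. Later calls can be at any points, chosen using everything seen so far. The test is \emph{valid} if $\Pn(\text{reject}\mid\cS)\le\alpha$ for every $\cS$, and \emph{exact} if equality always holds. Its \emph{average cost} is the expected number of calls given selection. In statements about arbitrary tests, and about the attainment of bounds, we take $\cT$ to be $\phi$ or $|\phi|$.

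The difficulty of the problem depends on the spread of the weights, which we measure by
\[
\rho(\cS)=\frac{w}{\esssup_{\bpsi}w_{\bpsi}}.
\]
This satisfies $w\le\rho(\cS)\le1$. For $r\in(0,1]$, the \emph{worst-case shortfall} of a test is
\[
\cR(r)=\sup\{\beta_\infty-\Pa(\text{reject}\mid\cS)\},
\]
with the supremum over all $\cS$ with $\rho(\cS)\ge r$ and all monotone alternatives.

\section{Power for a fixed sample size}\label{sec:fixed}

\subsection{When more samples give more power}

Our results for fixed $N$ come from a formula for the joint null distribution of the test statistic and the $p$-value, given in Lemma \ref{lem:formula}. It is the expectation of a concave function of a sample mean, so Jensen's inequality applies, much as it does for importance weighted bounds \citep{burda} and pseudo-marginal algorithms \citep{andrieu}.

\begin{theorem}\label{thm:mono}
Fix $\alpha\in(0,1)$.
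\begin{enumerate}
\item[(a)] For every $\cS$, $\hat p_N$ is uniform under the null given selection, and for every monotone alternative
\[
\alpha\le\beta_1\le\beta_2\le\cdots,\qquad\beta_N\to\beta_\infty.
\]
\item[(b)] If $k$ is strictly increasing, then $\beta_N<\beta_{N+1}$ for all $N$, unless there is a $c$ with $G_{\bpsi}(c)=\alpha w_{\bpsi}$ for almost every $\bpsi$. In that case $\beta_1=\beta_\infty$.
\item[(c)] If $\cT$ and $\kappa>0$ are continuous and the alternative is not monotone, then there is an $\cS$ for which $\beta_N<\beta_1$ for all large $N$, and $\beta_\infty<\beta_1$.
\end{enumerate}
\end{theorem}

The uniformity in (a) is Theorem 2 of \citet{cf}. The exception in (b) is the case in which one critical value serves for all $\bpsi$, so that there is nothing to gain.

Part (c) applies to $\cT=|\phi|$ and any fixed $\delta\ne0$. For this statistic, conditioning on less can therefore reduce power. The remedy is to keep the sign. Let $\hat p_N^+$ be the $p$-value for $\cT=\phi$. Using the same calls, the $p$-value for $\cT=-\phi$ is $1-\hat p_N^+$.

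\begin{corollary}\label{cor:sign}
Declare $\delta>0$ if $\hat p_N^+\le\alpha/2$, and $\delta<0$ if $\hat p_N^+\ge1-\alpha/2$. This test is exact. For every $\cS$ and every fixed $\delta\ne0$, the probability of declaring the correct sign is non-decreasing in $N$, and the probability of declaring the wrong sign is non-increasing in $N$.
\end{corollary}

The probability of selection does not involve $N$, so these comparisons still hold after averaging over $\mathcal A$.

\subsection{The distance from the ideal $p$-value}

We next ask what fraction of the ideal gain in power, $\beta_\infty-\alpha$, can be lost with $N$ samples. Let $M\sim\mathrm{Bin}(N,r)$ and, given $M$, let $Y\sim\mathrm{Bin}(M,\alpha)$. Define
\[
\Gamma_N(r)=\frac{\E|Y-\alpha M|}{2Nr\alpha(1-\alpha)}.
\]
Here $Y-\alpha M$ is a sum of $N$ independent, identically distributed, bounded and centred variables, with total variance $Nr\alpha(1-\alpha)$. Hence
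\begin{equation}\label{eq:gamma}
\Gamma_N(r)\le\{4Nr\alpha(1-\alpha)\}^{-1/2},\qquad
\Gamma_N(r)\sim\{2\pi Nr\alpha(1-\alpha)\}^{-1/2}\quad\text{as }N\to\infty.
\end{equation}

\begin{theorem}\label{thm:bound}
If $\rho(\cS)\ge r$, then for every $N$, every $\alpha$ and every monotone alternative,
\[
\beta_\infty-\beta_N\le\Gamma_N(r)\,(\beta_\infty-\alpha).
\]
For each $N$, $\alpha$ and $r$, equality holds for some such $\cS$ and alternative with $\beta_\infty=1$.
\end{theorem}

For $r=1$ this is an analogue of the bound of \citet{jockel} for ordinary Monte Carlo tests. The constant cannot be reduced by restricting to Gaussian alternatives; see Appendix \ref{app:bound}.

To summarise all levels at once, let $e_N$ and $e_\infty$ be the means of $\hat p_N$ and $p_\infty$ under the alternative, given selection. Their difference is the integral of $\beta_\infty-\beta_N$ over $\alpha\in(0,1)$.

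\begin{theorem}\label{thm:mean}
For every $\cS$ and every monotone alternative there is a finite measure $\Lambda$ on $[0,1]$ such that $e_N-e_\infty=\int x^{N-1}\Lambda(dx)$ for all $N\ge1$. In particular, the improvement $e_N-e_{N+1}$ is non-increasing in $N$. If $\rho(\cS)\ge r$, then
\[
e_N-e_\infty\le\frac{1-(1-r)^N}{Nr}\Big(\frac12-e_\infty\Big),
\]
and this bound is attained for every $N$ and $r$.
\end{theorem}

The quantity $e_N-e_\infty$ is a mixture of lag-one covariances of the iterated sampling importance resampling chain. \citet{laitinen} prove that such covariances are decreasing and convex in $N$, so the statement about $e_N-e_{N+1}$ also follows from their work. We prove the integral representation directly.

Theorem \ref{thm:mean} is a precise form of the levelling off seen by \citet{cf}. It needs the average over levels: in the extremal case of Theorem \ref{thm:bound} with $r=1$ and $\alpha=1/2$, the first four powers are $1/2$, $3/4$, $3/4$ and $13/16$.

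As an example, suppose that $\tau$ is reported when it maximises the partial sums of the centred data in its window. Cyclic symmetry gives $w=1/(2h)$, so $\rho(\cS)\ge1/(2h)$. Then $N=20h$ recovers at least $90\%$ of the ideal reduction in the mean $p$-value, against every monotone alternative.

\subsection{Optimality among tests of the same cost}

One might hope to do better by weighting the samples differently, or by choosing the calls adaptively. Call a test \emph{blind} if, like $\hat p_N$, it draws $\bpsi^{(2)},\ldots,\bpsi^{(N)}$ independently from $g$ and then uses only $\phi$, the $N$ sections and independent randomness.

\begin{theorem}\label{thm:opt}
Consider tests that make at most $N$ calls.
\begin{enumerate}
\item[(a)] For every $\cS$ and every monotone alternative, no exact blind test has power greater than $\beta_N$.
\item[(b)] Every exact test, blind or not, has $\cR(r)\ge(1-\alpha)\Gamma_N(r)$ for all $r$. The test based on $\hat p_N$ attains equality.
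\item[(c)] For fixed $r$ and $\alpha$, every sequence of valid tests has
\[
\liminf_{N\to\infty}\sqrt N\,\cR(r)\ge\frac16\sqrt{\frac{1-\alpha}{r\alpha}}.
\]
\end{enumerate}
\end{theorem}

So $\hat p_N$ is minimax among exact tests, simultaneously for all $N$, $r$ and $\alpha$. By \eqref{eq:gamma}, allowing conservative tests can reduce the worst-case shortfall asymptotically by a factor of at most $6/\sqrt{2\pi}<2.4$. Part (a) uses the completeness argument of \citet{halmos}, in the way that \citet{lehmann} use completeness for permutation tests.

\subsection{Arbitrary detection algorithms}

As $r\to0$ we have $\Gamma_N(r)\to1$, so no useful bound on the conditional power holds for all algorithms. We can, however, bound the loss in the probability that a change is both detected and found significant. For any test, this loss is
\[
\Delta(\cS,\theta)=\Pa(\cS,\ p_\infty\le\alpha)-\Pa(\cS,\ \text{reject}).
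\]

\begin{theorem}\label{thm:free}
Fix $\alpha$ and either Gaussian family in \eqref{eq:gauss}.
\begin{enumerate}
\item[(a)] For the test based on $\hat p_N$, we have $\Delta(\cS,\theta)\le\frac12e^{\theta^2/2}\sqrt{(1-\alpha)/(\alpha N)}$ for all $\cS$, $\theta$ and $N$. As $N\to\infty$,
\begin{equation}\label{eq:free}
\sup_{\cS,\theta}\Delta(\cS,\theta)=\{1+o(1)\}\,\frac{\log(1/\alpha)}{2\sqrt{\pi\log N}}.
\end{equation}
\item[(b)] For any valid tests whose average cost under the null is at most $N$ for every $\cS$, the supremum is at least the right-hand side of \eqref{eq:free}.
\end{enumerate}
\end{theorem}

The upper bounds do not involve the algorithm, $h$, $T$ or $\mathcal A$. The slow rate in \eqref{eq:free} is caused by rare values of $\bpsi$ that account for most of the null probability of selection, and that $N$ calls will usually miss. Part (b) compares two runs that agree until such a value is found, an argument of the same kind as that used for binary queries in \citet{replay}.

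\section{A sequential test}\label{sec:seq}

Most data sets are far from the boundary of the rejection region and need few samples. Sequential Monte Carlo tests exploit this by stopping once the decision is clear \citep{besag,gandy}. For $\hat p_N$ the obstacle is that stopping destroys the symmetry between the observed and the simulated values of $\bpsi$, on which validity depends. We restore it by arranging the samples in a tree and treating every branch in the same way.

Let $n=2^K$ with $K\ge1$. We use the observed value $\bpsi^{(1)}$ and independent draws $\bpsi^{(2)},\ldots,\bpsi^{(n^2)}$ from $g$, generated only when needed. For $i=0,\ldots,K$, divide the indices into consecutive \emph{blocks of level $i$}, each of size $n2^i$. The \emph{points} of a block $v$ are the pairs $(j,\phi)$ with $j\in v$ and $\phi\in\cS_{\bpsi^{(j)}}$. Such a point has statistic $\cT(\phi,\bpsi^{(j)})$. We measure sets of points by $f(\phi)\,d\phi$, so the block has total mass $W_v=\sum_{j\in v}w_{\bpsi^{(j)}}$.

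Each block labels its points as rejected, accepted or undecided. It aims to reject a fraction $\alpha$ of its mass, and passes the points near the boundary up to the next level. The tolerances are
\[
\eta_i=\frac{\alpha}{12n}\,2^{3(K-i)/4}\quad(0\le i<K),\qquad\eta_K=0.
\]

\begin{algorithm}[h]
\caption{Sequential post-selection test at level $\alpha$.}\label{alg:seq}
\begin{algorithmic}
\Procedure{Label}{block $v$ of level $i$}
\State If $i=0$, compute the sections for $j\in v$ and label all points undecided.
\State If $i>0$, \textsc{Label} each half of $v$, unless already done, and inherit its labels.
\State Set $b=\alpha W_v-(\text{mass of the rejected points})$.
\State For undecided $z$, let $\mathrm{rk}(z)$ be the mass of undecided points with a larger statistic.
\State Reject those with $\mathrm{rk}(z)\le b-\eta_iW_v$, and accept those with $\mathrm{rk}(z)>b+\eta_iW_v$.
\EndProcedure
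\For{$i=0,\ldots,K$}
\State \textsc{Label} the block of level $i$ that contains index $1$.
\State If $(1,\phi_{obs})$ is rejected or accepted, stop and return this decision.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:seq}
Fix $\alpha\in(0,1)$ and $r\in(0,1]$.
\begin{enumerate}
\item[(a)] Algorithm \ref{alg:seq} is exact. For every $\cS$ it makes at most $n^2$ calls, and its average cost under the null is at most $(1+\alpha)n$.
\item[(b)] There is a constant $C$, depending only on $\alpha$ and $r$, such that Algorithm \ref{alg:seq} has $\cR(r)\le C/n$. If $\rho(\cS)\ge r$, its average cost under every monotone alternative is at most $3n+C$.
\item[(c)] For any $n\ge1$, every valid test whose average cost under the null is at most $n$ for every $\cS$ has $\cR(r)\ge(1-\alpha)/(60n)$.
\end{enumerate}
\end{theorem}

The algorithm does not need to know $r$. By Theorem \ref{thm:opt}, a valid test with a fixed number of calls needs of order $n^2$ of them to match its worst-case shortfall.

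\section{Discussion}\label{sec:diss}

We have shown that the $p$-value of \citet{cf} gains power with every sample against monotone alternatives, and that it is minimax among exact tests of the same cost. If the cost may be random, it can be improved quadratically without losing exactness. Theorem \ref{thm:mono}(a,b), the upper bounds in Theorems \ref{thm:bound} and \ref{thm:mean}, and Theorem \ref{thm:seq}(a,b) use only the null independence of $\phi$ and $\bpsi$ and the absence of ties. They therefore hold for any selection problem with this structure.

Some questions remain. The lower bounds use artificial selection events, and do not rule out better methods built for a particular algorithm such as binary segmentation. For conservative tests we have found the minimax shortfall $\cR(r)$ only up to a constant factor. Algorithm \ref{alg:seq} returns a decision at one level rather than a $p$-value. Its tolerances were chosen to simplify the proof, and we have not studied it by simulation.

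\begin{thebibliography}{99}
\bibitem[Andrieu and Vihola(2016)]{andrieu} Andrieu, C. and Vihola, M. (2016). Establishing some order amongst exact approximations of MCMCs. \emph{Annals of Applied Probability}, 26:2661--2696.
\bibitem[arXiv:2612.43409(2026)]{replay} arXiv:2612.43409 (2026). Coupled replay for selective inference after agentic data analysis. Preprint.
\bibitem[Besag and Clifford(1991)]{besag} Besag, J. and Clifford, P. (1991). Sequential Monte Carlo $p$-values. \emph{Biometrika}, 78:301--304.
\bibitem[Burda et~al.(2016)]{burda} Burda, Y., Grosse, R. and Salakhutdinov, R. (2016). Importance weighted autoencoders. \emph{International Conference on Learning Representations}.
\bibitem[Carrington and Fearnhead(2025)]{cf} Carrington, R. and Fearnhead, P. (2025). Improving power by conditioning on less in post-selection inference for changepoints. \emph{Statistics and Computing}, 35:8. arXiv:2301.05636.
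\bibitem[Cha et~al.(2026)]{cha} Cha, S., Lee, S., Schrab, A. and Kim, I. (2026). More permutations do not always increase power: non-monotonicity in Monte Carlo permutation tests. arXiv:2605.03886.
\bibitem[Fithian et~al.(2014)]{fithian} Fithian, W., Sun, D. and Taylor, J. (2014). Optimal inference after model selection. arXiv:1410.2597.
\bibitem[Fryzlewicz(2014)]{fryzlewicz} Fryzlewicz, P. (2014). Wild binary segmentation for multiple change-point detection. \emph{Annals of Statistics}, 42:2243--2281.
\bibitem[Gandy(2009)]{gandy} Gandy, A. (2009). Sequential implementation of Monte Carlo tests with uniformly bounded resampling risk. \emph{Journal of the American Statistical Association}, 104:1504--1511.
\bibitem[Halmos(1946)]{halmos} Halmos, P. R. (1946). The theory of unbiased estimation. \emph{Annals of Mathematical Statistics}, 17:34--43.
\bibitem[He and Liu(2026)]{heliu} He, J. and Liu, S. (2026). Pseudo-marginal sampling for selective inference. arXiv:2611.13492.
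\bibitem[Hope(1968)]{hope} Hope, A. C. A. (1968). A simplified Monte Carlo significance test procedure. \emph{Journal of the Royal Statistical Society, Series B}, 30:582--598.
\bibitem[Hyun et~al.(2021)]{hyun} Hyun, S., Lin, K. Z., G'Sell, M. and Tibshirani, R. J. (2021). Post-selection inference for changepoint detection algorithms with application to copy number variation data. \emph{Biometrics}, 77:1037--1049.
\bibitem[Jewell et~al.(2022)]{jewell} Jewell, S., Fearnhead, P. and Witten, D. (2022). Testing for a change in mean after changepoint detection. \emph{Journal of the Royal Statistical Society, Series B}, 84:1082--1104.
\bibitem[J\"ockel(1986)]{jockel} J\"ockel, K.-H. (1986). Finite sample properties and asymptotic efficiency of Monte Carlo tests. \emph{Annals of Statistics}, 14:336--347.
\bibitem[Kaufmann et~al.(2016)]{kaufmann} Kaufmann, E., Capp\'e, O. and Garivier, A. (2016). On the complexity of best-arm identification in multi-armed bandit models. \emph{Journal of Machine Learning Research}, 17:1--42.
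\bibitem[Killick et~al.(2012)]{killick} Killick, R., Fearnhead, P. and Eckley, I. A. (2012). Optimal detection of changepoints with a linear computational cost. \emph{Journal of the American Statistical Association}, 107:1590--1598.
\bibitem[Laitinen and Vihola(2025)]{laitinen} Laitinen, P. and Vihola, M. (2025). Iterated sampling importance resampling with adaptive number of proposals. arXiv:2512.00220.
\bibitem[Lehmann and Stein(1949)]{lehmann} Lehmann, E. L. and Stein, C. (1949). On the theory of some non-parametric hypotheses. \emph{Annals of Mathematical Statistics}, 20:28--45.
\bibitem[Truong et~al.(2020)]{truong} Truong, C., Oudre, L. and Vayatis, N. (2020). Selective review of offline change point detection methods. \emph{Signal Processing}, 167:107299.
\end{thebibliography}

\appendix

\section{Proofs}

\subsection{A formula for the power}

In this appendix $\bpsi^{(1)},\bpsi^{(2)},\ldots$ are independent draws from $g$, with no conditioning on selection unless stated. Write $G_j=G_{\bpsi^{(j)}}$ and $w_j=w_{\bpsi^{(j)}}$, and let $\hat G_N$ and $\hat w_N$ be their averages over $j\le N$. Let $\hat m$ be the measure on $\mathbb R$ with $\hat m([t,\infty))=\hat G_N(t)$. It has no atoms and total mass $\hat w_N$.

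For a monotone alternative put $Z=\Pa(\cS)$. Choose a $\sigma$-finite measure $\nu$ on $[-\infty,\infty)$ such that $k(s)=\nu([-\infty,s])$ for all but countably many $s$ in the domain of $k$. Then $Z=\int G\,d\nu$, where $G(-\infty)=w$.

\begin{lemma}\label{lem:formula}
For $t\in[-\infty,\infty)$ we have $\Pn(\cS,\ \cT\ge t,\ \hat p_N\le\alpha)=\E\min\{\hat G_N(t),\alpha\hat w_N\}$. For a monotone alternative,
\begin{equation}\label{eq:power}
Z\beta_N=\int\E\min\{\hat G_N(t),\alpha\hat w_N\}\,\nu(dt),\qquad
Z\beta_\infty=\int\min\{G(t),\alpha w\}\,\nu(dt).
\end{equation}
\end{lemma}

\begin{proof}
Let $F(s)\ge0$ be a function of $s$ that also depends symmetrically on $\bpsi^{(1)},\ldots,\bpsi^{(N)}$. The null expectation of $F(\cT_{obs})$ on the event $\cS$ is $\E\int F\,d(-G_1)$. By exchangeability we can replace $G_1$ by any $G_j$, and so by their average. Thus
\begin{equation}\label{eq:sym}
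\E_0\{\mathbb I_{\cS}\,F(\cT_{obs})\}=\E\int F\,d\hat m.
\end{equation}
If $\hat w_N>0$, the sets $\{s\ge t\}$ and $\{s:\hat G_N(s)\le\alpha\hat w_N\}$ are upper half-lines of $\hat m$-mass $\hat G_N(t)$ and $\alpha\hat w_N$. Their intersection has the smaller of these masses, which proves the first claim. Since $k(\cT)=\int\mathbb I\{\cT\ge t\}\nu(dt)$ almost surely, integrating gives the formula for $\beta_N$. The same argument with $G$ in place of $\hat G_N$ gives that for $\beta_\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mono} and Corollary \ref{cor:sign}}

\begin{proof}
(a) Taking $t=-\infty$ in Lemma \ref{lem:formula} gives uniformity. The bound $\beta_1\ge\alpha$ follows from $\min\{G_1(t),\alpha w_1\}\ge\alpha G_1(t)$. Put $\xi_j(t)=G_j(t)-\alpha w_j$, and let $\bar\xi_N(t)$ be its average over $j\le N$. As $2\min(x,y)=x+y-|x-y|$, \eqref{eq:power} gives
\begin{equation}\label{eq:incr}
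2Z(\beta_{N+1}-\beta_N)=\int\big\{\E|\bar\xi_N(t)|-\E|\bar\xi_{N+1}(t)|\big\}\,\nu(dt).
\end{equation}
Now $\bar\xi_{N+1}$ is the average of the $N+1$ leave-one-out means, each distributed as $\bar\xi_N$. So the integrand is non-negative by the triangle inequality. The integrand for $\beta_N$ in \eqref{eq:power} is at most $G(t)$, and converges to that for $\beta_\infty$ by the law of large numbers. Dominated convergence gives $\beta_N\to\beta_\infty$.

(b) Suppose that $\beta_{N+1}=\beta_N$. The integrand in \eqref{eq:incr} is continuous in $t$. It vanishes in the interior of the domain of $k$, because $\nu$ gives positive mass to every open interval there. It also vanishes elsewhere, because there all the $\xi_j(t)$ have the same sign. So equality holds in the triangle inequality: almost surely, no two leave-one-out means have opposite signs. This holds for all rational $t$ simultaneously, and hence for all $t$ by continuity.

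The continuous function $\bar\xi_{N+1}$ has a zero $t^*$. At $t^*$ the leave-one-out means sum to zero, so they all vanish, and so $\xi_j(t^*)=0$ for every $j$. Each $\xi_j$ is non-increasing, so its zero set is a closed interval, with endpoints $l_j\le u_j$ say. We have shown that $l_1\le u_2$ almost surely, and independence gives $\esssup l_1\le\essinf u_2$. Both endpoints are finite when $w_j>0$, so there is a real $c$ between these two numbers. It satisfies $\xi_1(c)=0$ almost surely.

Conversely, if such a $c$ exists, then for each $t$ the $\xi_j(t)$ almost surely share one sign. So \eqref{eq:incr} vanishes for every $N$, and $\beta_1=\beta_\infty$.

(c) There are points $z_1,z_2$ with $\cT(z_1)>\cT(z_2)$ and $\kappa(z_1)<\kappa(z_2)$. Otherwise $k(t)=\inf\{\kappa(z):\cT(z)=t\}$ would be non-decreasing, and $\kappa=k(\cT)$ would hold outside countably many level sets of $\cT$, which are null. By continuity we may assume that $z_1$ and $z_2$ have different $\bpsi$ coordinates.

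Let $\cS$ be the union of two small boxes around $z_1$ and $z_2$, with disjoint projections on $\bpsi$ and with null probabilities in the ratio $\alpha:1-\alpha$. The ideal test rejects exactly on the first box, while $\hat p_1\le\alpha$ on a fraction $\alpha$ of the null probability of each box. As the boxes shrink,
\[
\beta_1\to\alpha,\qquad\beta_\infty\to\frac{\alpha\kappa(z_1)}{\alpha\kappa(z_1)+(1-\alpha)\kappa(z_2)}<\alpha.
\]
For fixed boxes $\hat p_N\to p_\infty$ almost surely, and $p_\infty$ has no atoms, so $\beta_N\to\beta_\infty$.

For the corollary, exactness follows from uniformity. If $\delta>0$, apply (a) to $\cT=\phi$ at the levels $\alpha/2$ and $1-\alpha/2$. If $\delta<0$, do the same with $\cT=-\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}\label{app:bound}

\begin{proof}
Fix $t$ and put $u=G(t)/w$. The points $(x_j,y_j)=(r/w)(G_j(t),w_j)$ lie almost surely in the triangle $0\le x\le y\le1$, and have mean $(ru,r)$. Independently for each $j$, replace $(x_j,y_j)$ by the vertex $(1,1)$, $(0,1)$ or $(0,0)$, with probabilities $x_j$, $y_j-x_j$ and $1-y_j$. This preserves the conditional mean. The sum of the vertices is $(Y_u,M)$, where $M\sim\mathrm{Bin}(N,r)$ and, given $M$, $Y_u\sim\mathrm{Bin}(M,u)$. By Jensen's inequality, for any convex function $\Psi$ on $\{0\le x\le y\}$,
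\begin{equation}\label{eq:convex}
\E\,\Psi\Big(\sum_{j\le N}x_j,\sum_{j\le N}y_j\Big)\le\E\,\Psi(Y_u,M).
\end{equation}
Taking $\Psi(x,y)=-\min(x,\alpha y)$ gives
\[
\frac{\min\{G(t),\alpha w\}-\E\min\{\hat G_N(t),\alpha\hat w_N\}}{w}\le d(u):=\min(u,\alpha)-\frac{\E\min(Y_u,\alpha M)}{Nr}.
\]
We have $Nr\,d(u)=\E(Y_u-\alpha M)_+$ for $u\le\alpha$, and $Nr\,d(u)=\E(\alpha M-Y_u)_+$ for $u\ge\alpha$. The expectation of a convex function of a $\mathrm{Bin}(M,u)$ variable is convex in $u$, because its second derivative is a non-negative combination of second differences. So $d$ is convex on $[0,\alpha]$ and on $[\alpha,1]$. As $d(0)=d(1)=0$ and $d(\alpha)=\alpha(1-\alpha)\Gamma_N(r)$, it follows that
\[
d(u)\le\Gamma_N(r)\{\min(u,\alpha)-\alpha u\}.
\]
Integrating with respect to $w\,\nu(dt)/Z$ and using \eqref{eq:power} proves the bound.

For equality, take intervals $B_0$ and $B_1$ with left endpoints $1$ and $2$, lengths less than $1$, and equal probability under $f$. Let $Q(q,r)$ be the law of a random section that equals $B_1$, $B_0$ or $\emptyset$ with probabilities $rq$, $r(1-q)$ and $1-r$. Choose $\cS$ so that $\cS_{\bpsi}\sim Q(q,r)$. Then $\rho(\cS)=r$. Take the \emph{step alternative} $k(t)\propto\mathbb I\{t\ge2\}$, for which $\nu$ is concentrated at $t=2$. There $u=q$ and each $(x_j,y_j)$ is already a vertex, so \eqref{eq:convex} is an equality. With $q=\alpha$ we get $\beta_\infty=1$ and $\beta_\infty-\beta_N=(1-\alpha)\Gamma_N(r)$.

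Given selection, the step alternative is approximated in total variation by the Gaussian alternatives \eqref{eq:gauss}: take $\theta$ large, and then take the intervals so short that $k$ is nearly constant on each. So the constant is also best possible for Gaussian alternatives.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mean}}

\begin{proof}
For $0\le x\le y$ we have $\int_0^1\min(x,\alpha y)\,d\alpha=x-x^2/(2y)$, with $0/0=0$. As $e_N=1-\int_0^1\beta_N\,d\alpha$, \eqref{eq:power} gives $2Ze_N=\int\E(\hat G_N^2/\hat w_N)\,d\nu$ and $2Ze_\infty=w\int u^2\,d\nu$, where $u=G(t)/w$. Hence
\[
2Z(e_N-e_\infty)=\int V_N\,d\nu,\qquad2Z\Big(\frac12-e_\infty\Big)=w\int u(1-u)\,d\nu,
\]
where $V_N(t)=\E[\{\hat G_N(t)-u\hat w_N\}^2/\hat w_N]$. Applying \eqref{eq:convex} to the convex function $\Psi(x,y)=(x-uy)^2/y$ gives
\[
V_N(t)\le\frac{w}{Nr}\,u(1-u)\Pr(M\ge1).
\]
This proves the bound. Equality holds in the example of Appendix \ref{app:bound}.

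For the representation, fix $t$ and write $y=w_1$ and $\zeta=G_1(t)-uw_1$, so that $\E\zeta=0$ and $|\zeta|\le y\le1$. For $s\ge0$ define
\[
L(s)=\E e^{-sy},\qquad D(s)=\E(ye^{-sy})=-L'(s)>0,\qquad H(s)=\E(\zeta e^{-sy}).
\]
Writing the reciprocal of $\sum_jw_j$ as $\int_0^\infty\exp(-s\sum_jw_j)\,ds$ and expanding the square gives
\[
V_N=\int_0^\infty\big\{\E(\zeta^2e^{-sy})L^{N-1}+(N-1)H^2L^{N-2}\big\}\,ds.
\]
The second term equals $-(L^{N-1})'H^2/D$, and we integrate it by parts. The boundary terms vanish, since $H(0)=0$ and $H^2/D\le D\to0$ as $s\to\infty$. Also
\[
(H^2/D)'=-2(H/D)\,\E(\zeta ye^{-sy})+(H/D)^2\,\E(y^2e^{-sy}),
\]
which is integrable because $|H/D|\le1$ and $\int_0^\infty\E(y^2e^{-sy})\,ds=w$. Therefore
\[
V_N=\int_0^\infty\E\big\{(\zeta-yH/D)^2e^{-sy}\big\}\,L(s)^{N-1}\,ds.
\]
The first factor is non-negative and does not depend on $N$, and $L(s)\in[0,1]$. Integrating over $t$ and taking the image measure under $L$ gives $\Lambda$. Its total mass is $e_1-e_\infty$.
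\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}\label{app:opt}

Here $\cT$ is a function of $\phi$ alone. We first treat tests that are given independent sections.

\begin{lemma}\label{lem:complete}
Let $\chi(\phi;y_1,\ldots,y_N)\in[0,1]$ be a measurable function of $\phi$ and $N$ sections. Suppose that
\[
\E\int_{Y_1}\{\chi(\phi;Y_1,\ldots,Y_N)-\alpha\}f(\phi)\,d\phi=0
\]
whenever $Y_1,\ldots,Y_N$ are independent with a common finitely supported law. Then for any $\cS$ and any monotone alternative, taking $Y_j=\cS_{\bpsi^{(j)}}$ gives $\E\int_{Y_1}\chi\,k(\cT)f\,d\phi\le Z\beta_N$.
\end{lemma}

\begin{proof}
Fix sections $y_1,\ldots,y_N$, and apply the hypothesis to the law that puts probability $q_j$ on $y_j$. The expectation is a homogeneous polynomial in $q_1,\ldots,q_N$ that vanishes on the simplex, and hence identically. Its coefficient of $q_1\cdots q_N$ is therefore zero. This says that the function
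\[
\bar\chi(\phi)=\frac1{N!}\sum_\pi\mathbb I\{\phi\in y_{\pi(1)}\}\,\chi(\phi;y_{\pi(1)},\ldots,y_{\pi(N)}),
\]
where the sum is over permutations, satisfies $\int\bar\chi f=\alpha N^{-1}\sum_j\int_{y_j}f$. Also $0\le\bar\chi\le N^{-1}\sum_j\mathbb I_{y_j}$. So when $y_j=\cS_{\bpsi^{(j)}}$,
\[
\int_{\{\cT\ge t\}}\bar\chi f\,d\phi\le\min\{\hat G_N(t),\alpha\hat w_N\}.
\]
Integrate with respect to $\nu$, take expectations, and use exchangeability and \eqref{eq:power}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
(a) Any finitely supported law is the law of $\cS_{\bpsi}$ for some $\cS$. So the rejection probability of an exact blind test satisfies the hypothesis of Lemma \ref{lem:complete}.

\emph{Reduction of adaptive tests.} Partition the $\bpsi$ space into $J$ cells of probability $1/J$. Given a finitely supported law $Q$, form a random set $\cS'$ by giving each cell an independent section drawn from $Q$. When a test is run on $\cS'$, the sections $Y_1,Y_2,\ldots$ of the successive distinct cells that it visits are independent draws from $Q$, however it chooses its calls. They are also independent of $(\phi,\bpsi)$ and of the test's own randomness. Let $\chi(\phi;Y_1,\ldots,Y_N)$ be the rejection probability given $\phi$ and these sections. It depends on $J$ but not on $Q$, and
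\begin{equation}\label{eq:reduce}
\E\,\Pa(\cS',\ \text{reject})=\E\int_{Y_1}\chi\,k(\cT)f\,d\phi.
\end{equation}
Taking $k=1$ shows that an exact test satisfies the hypothesis of Lemma \ref{lem:complete}.

Now take $Q=Q(q,r')$ and the step alternative from Appendix \ref{app:bound}, where $\alpha\le q<1$, and either $r'>r$ or $r'=1$. Let $a(q,r')$ be the probability of acceptance when $Y_1=B_1$, $\phi$ is drawn from $f$ restricted to $B_1$, and $Y_2,Y_3,\ldots$ are drawn from $Q$. Let $b_0$ and $b_1$ be the fractions of cells with sections $B_0$ and $B_1$, and let $\beta'$ be the power of the test on $\cS'$. By \eqref{eq:reduce}, $\E(b_1\beta')=r'q\{1-a(q,r')\}$.

Validity gives $b_1\beta'\le\alpha(b_0+b_1)$, and the right-hand side has mean $\alpha r'$. In the other direction, the ideal power on $\cS'$ satisfies $b_1\beta_\infty=\min\{b_1,\alpha(b_0+b_1)\}$, which tends to $\alpha r'$ in probability as $J\to\infty$. Moreover $\rho(\cS')=b_0+b_1\ge r$ with probability tending to one, and on this event $\beta_\infty-\beta'\le\cR(r)$. Hence every valid test satisfies
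\begin{equation}\label{eq:sandwich}
1-\frac\alpha q\le a(q,r')\le1-\frac\alpha q+\cR(r)+o(1)\qquad\text{as }J\to\infty.
\end{equation}

(b) For an exact test, Lemma \ref{lem:complete} and the equality case of Theorem \ref{thm:bound} give $a(\alpha,r')\ge(1-\alpha)\Gamma_N(r')$. By \eqref{eq:sandwich}, $\cR(r)\ge(1-\alpha)\Gamma_N(r')$. If $r<1$, let $r'\downarrow r$ and use the continuity of $\Gamma_N$. Theorem \ref{thm:bound} shows that $\hat p_N$ attains the bound.

(c) Put $\varepsilon=\{(1-\alpha)/(Nr'\alpha)\}^{1/2}$, and take $N$ large. Let $Q_0=Q(\alpha,r')$ and $Q_1=Q(\alpha(1+\varepsilon),r')$. The mass function $Q_1^2/Q_0$ has total mass $1+r'\alpha\varepsilon^2/(1-\alpha)=1+1/N$. After normalising it is $Q_2=Q(q_2,r_2)$, with $r_2\ge r'$ and
\[
q_2=\frac{\alpha(1+\varepsilon)^2}{1+\alpha\varepsilon^2/(1-\alpha)}\in[\alpha,\ \alpha(1+\varepsilon)^2].
\]
Let $a_0,a_1,a_2$ be the acceptance probabilities under these three laws. They are expectations of the same non-negative function of $Y_2,\ldots,Y_N$, so the Cauchy--Schwarz inequality gives $a_1^2\le(1+1/N)^{N-1}a_0a_2\le e\,a_0a_2$. Using \eqref{eq:sandwich} for each law and letting $J\to\infty$,
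\[
\frac{\varepsilon^2}{(1+\varepsilon)^2}\le e\,\cR(r)\{\cR(r)+2\varepsilon\}.
\]
Thus $\liminf_N\cR(r)/\varepsilon\ge\sqrt{1+1/e}-1>1/6$. If $r<1$, let $r'\downarrow r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}

\begin{proof}
(a) Since $\rho(\cS)\ge w$, Theorem \ref{thm:bound} and \eqref{eq:gamma} give
\begin{equation}\label{eq:crude}
\Delta=Z(\beta_\infty-\beta_N)\le\frac Z2\sqrt{\frac{1-\alpha}{\alpha Nw}}.
\end{equation}
By the Cauchy--Schwarz inequality, $Z^2\le w\,\E_0\{k(\cT)^2\}\le we^{\theta^2}$. This proves the first claim.

We next prove the upper bound in \eqref{eq:free}. The lower bound will follow from (b). If $w\ge(\log N)^2/N$, then \eqref{eq:crude} gives $\Delta=O(1/\log N)$ uniformly, which is negligible. So assume that $w<(\log N)^2/N$. When $\hat w_N>0$, let $c$ be the smallest solution of $\hat G_N(c)=\alpha\hat w_N$. By \eqref{eq:sym},
\[
\Delta\le\Pa(\cS,\ \hat p_N>\alpha)=\E\int_{(-\infty,c)}k\,d\hat m.
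\]
Put $t_N=(2\log N-6\log\log N)^{1/2}$. For $s\le t_N$ in the range of $\cT$, and any $\theta\ge0$, we have $k(s)\le e^{t_N^2/2}=N/(\log N)^3$. So these $s$ contribute at most $wN/(\log N)^3\le1/\log N$.

It remains to bound $\int_{(t_N,c)}k\,d\hat m$ when $c>t_N$. Let $m_0$ be the null law of $\cT$ without selection, so that $\hat m\le m_0$. Put $c'=\max\{t_N,\ c-\log(1/\alpha)/t_N\}$. We claim that
\begin{equation}\label{eq:bath}
\int_{(t_N,c)}k\,d\hat m\le\int_{(c',c)}k\,dm_0.
\end{equation}
This is clear if $c'=t_N$. Otherwise, as the hazard rate of $m_0$ at $s>0$ is at least $s$, we have $m_0([c',\infty))\ge m_0([c,\infty))/\alpha$. Therefore
\[
m_0((c',c))\ge\frac{1-\alpha}\alpha\,m_0([c,\infty))\ge\frac{1-\alpha}\alpha\,\hat G_N(c)=(1-\alpha)\hat w_N\ge\hat m((t_N,c)).
\]
So the mass of $\hat m$ on $(t_N,c']$ is at most that of $m_0-\hat m$ on $(c',c)$. As $k$ is non-decreasing, \eqref{eq:bath} follows.

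The right-hand side of \eqref{eq:bath} is the probability, under the alternative, that $\cT$ lies in an interval of length at most $\log(1/\alpha)/t_N$ above $t_N$. There the density of $\cT$ is $f(s-\theta)$ or $f(s-\theta)+f(s+\theta)$, and so is at most $f(0)+f(t_N)$. We conclude that
\[
\Delta\le\frac1{\log N}+\frac{\log(1/\alpha)}{t_N}\{f(0)+f(t_N)\}=\{1+o(1)\}\frac{\log(1/\alpha)}{2\sqrt{\pi\log N}}.
\]

(b) Partition the $\bpsi$ space into $J=\lceil N\log N\rceil$ cells $C_1,\ldots,C_J$ of equal probability. Define $\lambda$ by $\Pn(\cT\ge\lambda)=\alpha/J$, so that $\lambda\sim\sqrt{2\log N}$. Let
\[
\cS^0=\{\cT\ge\lambda\},\qquad\cS^i=\cS^0\cup\{\bpsi\in C_i\}.
\]
As $\Pn(\cS^i)\ge1/J$, the ideal test for $\cS^i$ rejects on the whole of $\cS^0$.

Draw the data from the null given $\cS^0$, and run the test with selection event $\cS^0$. It accepts with probability at least $1-\alpha$. It visits at most $N$ cells on average, so some cell $C_i$ is visited with probability at most $N/J$. Unless $C_i$ is visited, the run with selection event $\cS^i$ is identical. Thus, for this $i$, the test with selection event $\cS^i$ accepts with null probability at least $1-\alpha-N/J$ given $\cS^0$.

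Define $\lambda'$ by $\Pn(\cT\ge\lambda')=(\alpha+N/J)\Pn(\cT\ge\lambda)$. By the Neyman--Pearson lemma, the probability under the alternative that the data lie in $\cS^0$ and the test accepts is at least $\Pa(\lambda\le\cT<\lambda')$. Since $\Pa(\cS^i\setminus\cS^0)\le1/J$,
\[
\Delta(\cS^i,\theta)\ge\Pa(\lambda\le\cT<\lambda')-1/J.
\]
The normal hazard rate at $s$ is asymptotic to $s$, and $N/J\to0$, so $\lambda'-\lambda\sim\log(1/\alpha)/\lambda$. Taking $\theta=\lambda$, the right-hand side is asymptotic to $f(0)\log(1/\alpha)/\lambda$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:seq}}

\begin{proof}
For the analysis, label every block. This does not change the decision, as labels other than undecided are never revised. The rule is unchanged by permuting the indices within a block of level $0$, or by swapping the halves of a larger block. These operations act transitively on the indices. So, for any class of points defined through their labels and statistics,
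\begin{equation}\label{eq:tree}
\Pn\{(1,\phi_{obs})\text{ is in the class}\mid\cS\}=\frac{\E(\text{total mass of the class})}{n^2w}.
\end{equation}

(a) We show by induction that each block rejects mass at most $\alpha W_v$ and accepts mass at most $(1-\alpha)W_v$. Let $U$ be the undecided mass that a block $v$ of level $i$ starts with. The induction hypothesis gives $0\le b\le U$. There are no ties, so $\mathrm{rk}$ maps the undecided mass to Lebesgue measure on $[0,U]$. The newly rejected mass is therefore $(b-\eta_iW_v)_+\le b$, and the newly accepted mass is $(U-b-\eta_iW_v)_+\le U-b$. This completes the induction.

Mass at most $2\eta_iW_v$ remains undecided. At level $K$ every point is decided, and exactly a fraction $\alpha$ of the mass is rejected. By \eqref{eq:tree} the test is exact, and it continues beyond level $i$ with null probability at most $2\eta_i$. Continuing takes $n2^i$ further calls, so the expected number of calls after the first $n$ is at most
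\begin{equation}\label{eq:extra}
\sum_{i<K}2\eta_i\,n2^i=\frac{\alpha n}6\sum_{l=1}^K2^{-l/4}\le\alpha n.
\end{equation}

(b) Suppose that $\rho(\cS)\ge r$. Let $c$ be the ideal critical value, so that $G(c)=\alpha w$, and put $D_v=\sum_{j\in v}\{G_j(c)-\alpha w_j\}$. After block $v$ is labelled, let $x_v$ be its accepted mass with $\cT\ge c$, and $y_v$ its rejected mass with $\cT<c$. Let $x$ and $y$ be the corresponding masses that it inherits, which are zero at level $0$.

Let $U^+$ be the undecided mass with $\cT\ge c$ that the block starts with. The total mass with $\cT\ge c$ is $D_v+\alpha W_v$. It is made up of $U^+$, the accepted mass $x$, and the rejected mass $\alpha W_v-b-y$. Hence $U^+-b=D_v+y-x$. The undecided points with $\cT\ge c$ are those with $\mathrm{rk}\le U^+$, up to a null set, so
\begin{align*}
x_v&=x+(U^+-b-\eta_iW_v)_+=\max\{x,\ y+D_v-\eta_iW_v\},\\
y_v&=y+(b-\eta_iW_v-U^+)_+=\max\{y,\ x-D_v-\eta_iW_v\}.
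\end{align*}
Thus $\max(x_v,y_v)\le\max(x,y)+(|D_v|-\eta_iW_v)_+$. Also $\max(x,y)$ is at most the sum of the corresponding maxima for the two halves of $v$. By induction, the final accepted mass with $\cT\ge c$ is at most the sum of $(|D_v|-\eta_iW_v)_+$ over all blocks of all levels.

For a block of level $i$ and size $N_i=n2^i$, each of $(\pm D_v-\eta_iW_v)/(N_iw)$ is an average of $N_i$ independent variables with mean $-\eta_i$ and absolute value at most $2/r$. By Hoeffding's inequality it exceeds $z\ge0$ with probability at most $\exp\{-N_ir^2(z+\eta_i)^2/8\}$. Integrating over $z$ gives
\[
\frac{\E(|D_v|-\eta_iW_v)_+}{N_iw}\le\frac6{r\sqrt{N_i}}\exp(-N_ir^2\eta_i^2/8).
\]
With $l=K-i$ we have $N_i=n^22^{-l}$ and, for $l\ge1$, $N_i\eta_i^2=\alpha^22^{l/2}/144$. There are $n^2/N_i$ blocks of level $i$, so \eqref{eq:tree} gives
\begin{equation}\label{eq:miss}
\Pn(p_\infty\le\alpha,\ \text{accept}\mid\cS)\le\frac6{rn}\Big\{1+\sum_{l\ge1}2^{l/2}\exp(-r^2\alpha^22^{l/2}/1152)\Big\}=\frac{C_1}n.
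\end{equation}
Here and below, the $C_j$ depend only on $\alpha$ and $r$.

Now take a monotone alternative. Given selection, its likelihood ratio is $wk(\cT)/Z$. This is at most $1/p_\infty$, because $Z\ge k(t)G(t)$ for all $t$. So data with $p_\infty\ge\alpha/2$ contribute at most $2C_1/(\alpha n)$ to the shortfall, by \eqref{eq:miss}. They contribute at most $2n$ to the expected number of calls after the first $n$, by \eqref{eq:extra}.

For data with $p_\infty<\alpha/2$, the test rejects at level $0$ unless
\[
\sum_{j=1}^n\{G_j(\cT_{obs})-(\alpha-\eta_0)w_j\}/w>0.
\]
Each term has absolute value at most $1/r$. Given the data, the terms with $j\ge2$ are independent with mean $p_\infty-\alpha+\eta_0\le-\alpha/3$. By Hoeffding's inequality, the displayed event has probability at most $C_2e^{-n/C_2}$. These data therefore contribute at most $C_2e^{-n/C_2}$ to the shortfall, and at most $n^2C_2e^{-n/C_2}$ to the expected number of further calls. Adding the two cases proves (b).

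(c) Use the reduction of Appendix \ref{app:opt} with $r'=1$. The test visits at most $J$ cells, so \eqref{eq:sandwich} still applies. Put $\varepsilon=(1-\alpha)/(4n)$ and $q=\alpha(1+\varepsilon)$, and write $a_0=a(\alpha,1)$ and $a_1=a(q,1)$. By \eqref{eq:sandwich}, $a_1\ge\varepsilon/2$ and $a_0\le\cR(r)+o(1)$.

Under the null and given selection, the observed section is $B_1$ with probability $b_1$, which has mean $q$ under $Q(q,1)$. The bound on the average cost therefore shows that, given $Y_1=B_1$, the expected number of cells visited is at most $n/q$. Let $\mathrm{kl}$ denote the Kullback--Leibler divergence between Bernoulli laws. By Wald's identity, the divergence between the laws of the test's observations under $Q(q,1)$ and $Q(\alpha,1)$ is $\mathrm{kl}(q,\alpha)$ times the expected number of further cells visited under $Q(q,1)$. The data processing inequality then gives \citep[see][Lemma 1]{kaufmann}
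\[
\mathrm{kl}(a_1,a_0)\le\frac nq\,\mathrm{kl}(q,\alpha)\le\frac n\alpha\cdot\frac{(q-\alpha)^2}{\alpha(1-\alpha)}=\frac\varepsilon4.
\]
On the other hand, $\mathrm{kl}(a_1,a_0)\ge a_1\log(a_1/a_0)-a_1$. If $a_0\le\varepsilon/(2e^2)$, this is at least $a_1\ge\varepsilon/2$, a contradiction. So $a_0>\varepsilon/(2e^2)$, and letting $J\to\infty$ gives $\cR(r)\ge(1-\alpha)/(8e^2n)\ge(1-\alpha)/(60n)$.
\end{proof}

\end{document}
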